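# A short proof of the Poincaré inequality on nested fractals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pietruska-Pałuba and Stós proved Poincaré inequalities on the simplices and balls of a nested fractal, with Hausdorff measure on the left and the Kusuoka gradient on the right. We derive them at full strength from two facts about finite graphs. One is an induction whose step is a single triangle inequality. The other is the cancellation of a matrix against its inverse.

## 1. Introduction

The main theorem of Pietruska-Pałuba and Stós [PS] is the inequality

$$
\frac1{\mu(B)}\int_B|f-f_B|\,d\mu\le C r^{d_w/2}\Big(\frac1{r^d}\int_{B(x_0,Ar)}\langle\nabla f,Z\nabla f\rangle\,d\nu\Big)^{1/2},\qquad B=B(x_0,r),
$$

together with its version for simplices. Both are stated precisely in Section 2.

### Known proofs

The proof in [PS] has four stages.

1. A scaling identity for the gradient integral is proved for piecewise harmonic functions, using Scheffé's theorem, and extended by approximation.
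2. An estimate for neighbouring vertices is summed along an infinite chain of vertices.
3. A double integral is decomposed into annuli, whose overlaps are counted at every scale.
4. The annular argument is repeated for balls.

The shortest alternative I know is assembled from the standard theory. It replaces stages 2–4 by the classical bound of oscillation by energy ([B, §7], [Ki, §3.3]); see [GHL, §4.1] for the corresponding global Poincaré inequality. This route is short only while its two inputs are quoted. The oscillation bound is usually proved by summing over a chain of vertices or a series of piecewise harmonic corrections. The energy of a simplex must still be identified with the gradient integral, which is stage 1.

Later work treats different right-hand sides. Baudoin and Chen [BC1] prove $L^p$ inequalities with Korevaar–Schoen variations by heat kernel methods. In [BC2] they give a short argument for the Vicsek set, using its tree structure and a different gradient.

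### What is new

The contribution is the proof. We work on a finite graph, where the discrete energy of a simplex is *exactly* the integral of the squared approximate gradient. We bound the oscillation there by induction and only then pass to the limit.

This removes stages 3 and 4, and it also removes the machinery behind both inputs of the standard route. We construct no chain, sum no series, and do not approximate $f$ by piecewise harmonic functions. We use neither the self-similarity of the limiting Dirichlet form nor the energy measure of $f$.

The two ingredients have classical ancestors. The induction is a recursive form of chaining. The cancellation is the one behind the energy formula of Kusuoka [Ku] and Teplyaev [T1, T2]. The resulting oscillation bound is not itself new: it appears, for nonvertex points, inside the proof of [PS, Theorem 3.4].

The only results we quote are those needed to define the objects in the theorem.

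## 2. Definitions and statement

The setting is that of [PS, §2].

**The fractal.** Let $K\subset\mathbb R^N$ be a nested fractal [L] of diameter $1$, generated by similitudes $\phi_1,\dots,\phi_M$ of ratio $1/L$. They satisfy the open set condition: there is a nonempty open set $U$ whose images $\phi_i(U)$ are disjoint subsets of $U$.

For a word $u=u_1\dots u_n$, put $\phi_u=\phi_{u_1}\circ\dots\circ\phi_{u_n}$ and call $K_u=\phi_u(K)$ an *$n$-simplex*. Let $V_0$ be the set of essential fixed points, and let $V_{n+1}=\bigcup_i\phi_i(V_n)$. The finite sets $V_n$ increase to a dense set $V_*$. Distinct $n$-simplices meet only in $V_n$. For a simplex $\Delta$, let $\Delta^*$ be the union of the simplices of the same level that meet $\Delta$.

Let $\mu$ be the normalized Hausdorff measure of dimension $d=\log M/\log L$, so that $\mu(K_u)=L^{-d|u|}$. Write $f_S$ for the $\mu$-mean of $f$ on $S$.

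**The energy.** The harmonic structure [L, S] consists of a number $\rho=L^{d_w-d}>1$ and a nonnegative quadratic form $\mathcal E_0$ on $\mathbb R^{V_0}$ that vanishes exactly on constants. With

$$
\mathcal E_n(g)=\rho^n\sum_{|u|=n}\mathcal E_0(g\circ\phi_u),
$$

its defining property is that $\mathcal E_0(g)$ is the minimum of $\mathcal E_1$ over all extensions of $g$ from $V_0$ to $V_1$. Hence

$$
\mathcal E_{n+1}(g)=\rho\sum_i\mathcal E_n(g\circ\phi_i),\qquad \mathcal E_n(g)\le\mathcal E_{n+1}(g).\tag{1}
$$

By the connectivity axiom for nested fractals, $\mathcal E_1$ also vanishes only on constants. Put $\mathcal E(f)=\lim_n\mathcal E_n(f)$ and $\mathcal D=\{f\in C(K):\mathcal E(f)<\infty\}$.

**The gradient** [Ku, T1]. Let $\mathcal H$ be $\mathbb R^{V_0}$ modulo constants. Write $[g]$ for the class of $g|_{V_0}$, and give $\mathcal H$ the Euclidean norm $|[g]|^2=\mathcal E_0(g)$. A function is *harmonic* if it minimizes $\mathcal E$ given its values on $V_0$. Define $T_u:\mathcal H\to\mathcal H$ by $T_u[h]=[h\circ\phi_u]$ for harmonic $h$. This is the matrix $\widetilde M_u$ of [PS].

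The Kusuoka measure $\nu$ is the nonatomic measure with $\nu(K_u)=\rho^{|u|}\operatorname{Tr}T_u^*T_u$. The matrix field $Z$ is the limit of the bounded $\nu$-martingale whose value on $K_u$ is $T_u^*T_u/\operatorname{Tr}T_u^*T_u$. Equivalently,

$$
\int_{K_u}Z\,d\nu=\rho^{|u|}\,T_u^*T_u\qquad\text{for every word }u.\tag{2}
$$

For a field $Y:K\to\mathcal H$, write $\|Y\|_S^2=\int_S\langle Y,ZY\rangle\,d\nu$. The gradient of $f\in\mathcal D$ is the limit of its approximate gradients:

$$
\nabla_nf=T_u^{-1}[f\circ\phi_u]\ \text{ on }K_u\quad(|u|=n),\qquad \|\nabla_nf-\nabla f\|_K\to0.\tag{3}
$$

As in [PS], this formula presupposes that the $T_u$ are invertible. Section 4 covers singular matrices and, for completeness, shows why the limit exists.

**Property (P).** For $x\notin V_*$, let $\Delta_n(x)$ be the unique $n$-simplex containing $x$. For distinct $x,y\in K\setminus V_*$, let $n=n(x,y)\ge0$ be the largest integer such that $\Delta_n(x)$ meets $\Delta_n(y)$. Put $S(x,y)=\Delta_n(x)\cup\Delta_n(y)$. Property (P) says that, for some $\alpha\in(0,1]$ and all such $x,y$,

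$$
|x-y|\ge\alpha L^{-n(x,y)}.\tag{P}
$$

In [PS] this is required only when $n(x,y)\ge1$. The case $n(x,y)=0$ follows by decreasing $\alpha$, because disjoint $1$-simplices are a positive distance apart.

**Theorem** ([PS, Theorems 3.1, 3.4 and 3.5]). *There are constants $C$ and $A\ge1$, depending only on the fractal and its harmonic structure, such that the following hold for all $f\in\mathcal D$.*

*(a) For every $m\ge0$ and every $m$-simplex $\Delta$,*

$$
\frac1{\mu(\Delta)}\int_\Delta|f-f_\Delta|\,d\mu
\le C(\operatorname{diam}\Delta)^{d_w/2}\Big(\frac{\|\nabla f\|_{\Delta^*}^2}{\mu(\Delta^*)}\Big)^{1/2}
\le CL^{-md_w/2}\big(L^{md}\|\nabla f\|_{\Delta^*}^2\big)^{1/2}.
$$

*(b) If (P) holds, then for distinct $x,y\in K\setminus V_*$,*

$$
|f(x)-f(y)|^2\le C|x-y|^{d_w}\,\frac{\|\nabla f\|^2_{S(x,y)}}{\mu(S(x,y))}.
$$

*(c) If (P) holds, then for every closed ball $B=B(x_0,r)$ of $K$ with $x_0\in K\setminus V_*$ and $r>0$,*

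$$
\frac1{\mu(B)}\int_B|f-f_B|\,d\mu\le Cr^{d_w/2}\big(r^{-d}\|\nabla f\|^2_{B(x_0,Ar)}\big)^{1/2}.
$$

In [PS, (3.3)] the factor $L^{md}$ in (a) is misprinted as $L^{-md}$. With that sign the inequality already fails for $f(x)=x$ on $[0,1]$.

## 3. Proof

Fix $v\in V_0$. Since $V_1$ is finite and $\mathcal E_1$ vanishes only on constants, there is a constant $c$ such that

$$
|g(x)-g(v)|\le c\,\mathcal E_1(g)^{1/2}\qquad(g\in\mathbb R^{V_1},\ x\in V_1).
$$

Put $C_0=c/(1-\rho^{-1/2})$, so that $C_0\rho^{-1/2}+c=C_0$.

**Step 1: the induction.** We claim that for every $n\ge1$,

$$
|g(x)-g(v)|\le C_0\,\mathcal E_n(g)^{1/2}\qquad(g\in\mathbb R^{V_n},\ x\in V_n).\tag{4}
$$

This holds for $n=1$. Suppose it holds for $n$, and write $x\in V_{n+1}$ as $\phi_i(y)$ with $y\in V_n$. Then, using (1) in the last line,

$$
\begin{aligned}
|g(x)-g(v)|&\le|g(\phi_i y)-g(\phi_i v)|+|g(\phi_i v)-g(v)|\\
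&\le C_0\,\mathcal E_n(g\circ\phi_i)^{1/2}+c\,\mathcal E_1(g)^{1/2}\\
&\le(C_0\rho^{-1/2}+c)\,\mathcal E_{n+1}(g)^{1/2}=C_0\,\mathcal E_{n+1}(g)^{1/2}.
\end{aligned}
$$

**Step 2: the cancellation.** Let $\Delta=K_w$ with $|w|=m$. The field $\nabla_{m+n}f$ is constant on each $K_{wu}$ with $|u|=n$, and these simplices partition $\Delta$ up to a finite set. So (2) gives

$$
\|\nabla_{m+n}f\|_\Delta^2=\sum_{|u|=n}\rho^{m+n}\big|T_{wu}T_{wu}^{-1}[f\circ\phi_{wu}]\big|^2=\rho^m\,\mathcal E_n(f\circ\phi_w).\tag{5}
$$

**Step 3: the limit.** Fix $x\in V_*$ and apply (4) to $g=f\circ\phi_w$. By (5), for all large $n$,

$$
|f(\phi_wx)-f(\phi_wv)|\le C_0\,\rho^{-m/2}\|\nabla_{m+n}f\|_\Delta.
$$

Let $n\to\infty$ and use (3). Since $V_*$ is dense and $f$ is continuous, we obtain

$$
\boxed{\ \max_\Delta f-\min_\Delta f\le2C_0\,\rho^{-m/2}\,\|\nabla f\|_\Delta\ }\tag{6}
$$

for every $m$-simplex $\Delta$. All three parts of the theorem follow directly.

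**Part (a).** Since $\rho^{-m}=(\operatorname{diam}\Delta)^{d_w}/\mu(\Delta)$, inequality (6) gives

$$
\sup_\Delta|f-f_\Delta|\le2C_0(\operatorname{diam}\Delta)^{d_w/2}\Big(\frac{\|\nabla f\|_\Delta^2}{\mu(\Delta)}\Big)^{1/2}.
$$

This implies (a), because $\Delta\subset\Delta^*$ and $L^{-md}\le\mu(\Delta^*)\le C\mu(\Delta)$.

The last bound is the usual volume count. Fix a Euclidean ball $D\subset U$. The balls $\phi_u(D)$ with $|u|=m$ are disjoint, and their radius is $L^{-m}$ times that of $D$. Those for which $K_u$ meets $\Delta$ all lie in one ball of radius $(1+\operatorname{diam}(K\cup D))L^{-m}$. Their number is therefore bounded independently of $\Delta$ and $m$.

**Part (b).** Let $n=n(x,y)$. Apply (6) to the two intersecting simplices $\Delta_n(x)$ and $\Delta_n(y)$:

$$
|f(x)-f(y)|\le4C_0\,L^{-n(d_w-d)/2}\,\|\nabla f\|_{S(x,y)}.\tag{7}
$$

Now square, and use $L^{-n}\le|x-y|/\alpha$ and $L^{nd}\le2/\mu(S(x,y))$.

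**Part (c).** Put $A=2/\alpha$. Let $y\in B\setminus V_*$ with $y\neq x_0$, and let $n=n(x_0,y)$. By (P) we have $L^{-n}\le r/\alpha$, so

$$
S(x_0,y)\subset B(x_0,2L^{-n})\subset B(x_0,Ar).
$$

Since $d_w>d$, inequality (7) gives

$$
|f(y)-f(x_0)|\le4C_0\,(r/\alpha)^{(d_w-d)/2}\,\|\nabla f\|_{B(x_0,Ar)}.
$$

This holds for $\mu$-almost every $y\in B$, because $V_*$ is countable. Averaging in $y$ gives the same bound for $|f_B-f(x_0)|$. Hence $|f-f_B|$ is at most twice this bound almost everywhere on $B$, which proves (c). ∎

The proof gives (a) and (c) with the $L^\infty(\mu)$ norm on the left, and (a) with $\Delta$ in place of $\Delta^*$.

## 4. Remarks on the definition of the gradient

These remarks concern the meaning of the statement. Section 3 does not use them.

**Existence of the limit.** The convergence in (3) is classical and conceals no Poincaré-type estimate. Here is a direct proof.

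For $k\le n$, let $f_k$ agree with $f$ on $V_k$ and be harmonic on each $k$-simplex. Since $T_{uu'}=T_{u'}T_u$, we have $\nabla_nf_k=\nabla_kf$. The finite identity (5), with $m=0$, therefore gives

$$
\|\nabla_nf-\nabla_kf\|_K^2=\mathcal E_n(f-f_k)=\mathcal E_n(f)-\mathcal E_k(f).
$$

The second equality is Pythagoras' theorem: $f_k$ minimizes $\mathcal E_n$ among functions equal to $f$ on $V_k$, and the minimum is $\mathcal E_k(f)$.

Thus, for $f\in\mathcal D$, the sequence $Z^{1/2}\nabla_nf$ is Cauchy in $L^2(\nu;\mathcal H)$. A subsequence converges almost everywhere, so the limit lies almost everywhere in the range of $Z^{1/2}$. It therefore equals $Z^{1/2}Y$ for a measurable field $Y$, and this field is $\nabla f$.

**Singular matrices.** Suppose some $T_u$ is singular, and read $T_u^{-1}$ as the Moore–Penrose inverse. The theorem remains true whenever $\nabla f$ has the two properties on which [PS] relies: the convergence (3), and the energy formula $\|\nabla f\|_K^2=\mathcal E(f)$ of [PS, (2.12)].

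Indeed, $T_uT_u^{-1}$ is now an orthogonal projection, so the last equality in (5) becomes "$\le$". Hence

$$
\|\nabla f\|_{K_w}^2\le\lim_n\rho^m\mathcal E_n(f\circ\phi_w)\qquad(|w|=m).
$$

Both sides sum over $|w|=m$ to $\mathcal E(f)$, so equality holds for each $w$. Together with (4) this gives (6), and the rest of the proof is unchanged.

Some such nondegeneracy is needed for the statement to be true. In the Vicsek set, let $\phi_1$ and $\phi_2$ fix adjacent corners of the square. The simplex $K_{12}$ misses $V_0$ and is attached to the rest of $K$ at a single point. Every harmonic function is therefore constant on it, so $\nu(K_{12})=0$. Its central subsimplex $\Delta$ has $\Delta^*=K_{12}$. The right side of (a) then vanishes for any choice of the field $\nabla f$, although $\mathcal D$ contains functions that are not constant on $\Delta$.
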